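\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\mathsf e}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Past}{Past}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{\bf Infinite volume limit of the uniformly driven Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:}
The known construction of the Abelian sandpile process on $\Zd$ needs
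addition rates that are small at infinity. We determine the infinite volume
limit of the original dynamics, in which every site receives grains at rate
one, in all dimensions $d\ge2$. In $d=2$ the stationary process in a dilated
convex domain converges to a translation invariant Markov process, which
depends on the shape of the domain. In $d=3,4$ it converges at the centre of
a symmetric domain, and the limit is not translation invariant. In $d\ge5$
it converges only after averaging over time. We diagonalize the limits and
show that their spectral gap is positive and finite, although the toppling
rate at every site diverges.
\end{quote}

\section{Introduction}

In the sandpile model of Bak, Tang and Wiesenfeld \cite{btw}, grains are
dropped on uniformly chosen sites of a finite volume $V\subset\Zd$, and the
pile relaxes after each grain through an avalanche of topplings. Dhar
\cite{dhar} showed that this chain is a random walk on a finite Abelian
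group, with uniform stationary measure $\mu_V$. Using the spanning tree
bijection of Majumdar and Dhar \cite{md}, Athreya and J\'arai \cite{aj}
proved that $\mu_V$ converges to a measure $\mu$ as $V$ grows.

The corresponding question for the dynamics has been answered only in part.
Maes, Redig and Saada \cite{mrs} built a stationary process on a regular
tree. J\'arai and Redig \cite{jr} proved that avalanches on $\Zd$ are
$\mu$-a.s.\ finite for $d\ge3$. They obtained a mixing Markov process for
addition rates $\varphi$ with
\begin{equation}\label{summable}
 \sum_x\varphi(x)G(0,x)<\infty ,
\end{equation}
where $G$ is the Green function. Finiteness of avalanches in $d=2$ is a
recent theorem of Bou-Rabee \cite{br}.

The sum in \eqref{summable} is the mean toppling rate at the origin, so the
condition excludes the model that one started from. If each site of a box of
side $L$ receives grains at rate one, the centre topples of order $L^2$
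times per unit time. Constant rates have been treated for strongly
dissipative models \cite{mrs2}. For the conservative model we know of no
earlier result. One might expect the configurations at two different times
to become independent as $L\to\infty$.

In this paper we find the limit for all bounded rates that stay away from
zero, and this expectation turns out to be wrong. The limit is a Markov
process that retains memory of its past at every finite time, and its
transition operators have an explicit eigenfunction expansion. Whether the
limit exists is decided by the mean toppling rates $u_V$. They must converge
modulo affine functions in $d=2$, modulo constants in $d=3,4$, and outright
in $d\ge5$. When they do not, the correlations oscillate rapidly in time,
and we identify their time averages.

The eigenfunctions come from the toppling invariants of Dhar, Ruelle, Sen
and Verma \cite{drsv}, which diagonalize the finite volume chain; see also
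\cite{jlp}. They are indexed by functions that are harmonic modulo one.
Schmidt and Verbitskiy \cite{sv} used the summable such functions in
infinite volume, and Hough, Jerison and Levine \cite{hjl} used the square
summable ones to find the spectral gap on the torus.

Two further facts are needed for the dynamics of local observables. First,
the square summable invariants must have infinite volume limits. We deduce
this from a variance bound for the heights, proved by counting cycles in the
uniform spanning tree. Second, a large volume has many slowly decaying
eigenfunctions located far from the origin, and together they must
contribute nothing. For this we adapt the observation of \cite{jr} that
invariance under the addition operators implies tail measurability.

Our convergence is that of finite dimensional distributions. We have not
been able to decide whether the limits in $d\le4$ are continuous in
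probability; see Section \ref{s:ergodic}. We do not address the critical
exponents of avalanches.

Section \ref{s:defs} contains definitions and the main theorems. In Section
\ref{s:eigen} we construct the eigenfunctions, assuming the variance bound.
In Section \ref{s:conv} we prove convergence, assuming a statement on
spectral measures that is established in Section \ref{s:invariant}. The
variance bound is proved in Sections \ref{s:loops} and \ref{s:variance}.
Section \ref{s:uniform} treats uniform driving, and Section \ref{s:ergodic}
the ergodic properties of the limit.

\section{Notation and definitions}\label{s:defs}

Throughout, $d\ge2$, $|x|$ is the maximum norm, $B_R=\{x\in\Zd:|x|\le R\}$,
$\T=\R/\Z$ and $\e(z)=e^{2\pi iz}$. We write
$\langle f,g\rangle=\sum_xf(x)g(x)$ for functions on the lattice, and
$(f,g)$ and $\|f\|$ for the inner product and norm in $L^2$ of a probability
measure. Constants $c,C>0$ may change from line to line.

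The toppling matrix is $\Delta f(x)=\sum_{y\sim x}(f(x)-f(y))$. Its
restriction to a finite set $V$ is $\Delta_V$, and $G_V=\Delta_V^{-1}$.
Functions on $V$ are extended by zero. We let $G$ be the usual solution of
$\Delta G=\delta_0$. In $d=2$ it is $-1/4$ times the potential kernel.
Standard estimates for $G$, for random walk and for discrete harmonic
functions can be found in \cite{ll}.

A stable configuration on $V$ is a map $\eta:V\to\{1,\dots,2d\}$. The
operator $a_{x,V}$ adds a grain at $x$ and then topples sites of height
above $2d$ until none is left. Toppling $y$ subtracts
$\Delta_V(y,\cdot)$. A function of the heights is local if it depends on
finitely many of them.

\subsection{Recurrent configurations and spanning trees}

Let $\Gamma$ be a finite multigraph with a sink, and let
$1\le\eta(v)\le\deg v$ at the other vertices. In the burning test the sink
burns first, and $v$ may burn once $\eta(v)$ exceeds the number of edges
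from $v$ to unburnt vertices. The configuration is recurrent if all vertices
burn. The number of recurrent configurations equals the number
$\tau(\Gamma)$ of spanning trees \cite{dhar,md}, and $\mu_\Gamma$ denotes
the uniform measure on them. When $\Gamma$ is obtained from $\Zd$ by merging
$V^c$ into the sink, we write $\cR_V$ for the recurrent set and $\mu_V$ for
the measure.

The set $\cR_V$ contains one element from each class of
$\Z^V/\Delta_V\Z^V$, and $a_{x,V}$ acts on classes by adding $\delta_x$
\cite{dhar}. Hence the characters
\begin{equation}\label{characters}
 \eta\mapsto\e(\langle\xi,\eta\rangle),\qquad \xi\in\T^V,\quad\Delta_V\xi=0,
\end{equation}
form an orthonormal basis of $L^2(\mu_V)$. Composition with $a_{x,V}$
multiplies such a character by $\e(\xi(x))$.

We denote by $T$ a uniform spanning tree, directed towards the sink. Besides
Wilson's algorithm \cite{wilson}, we use the following facts.
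\begin{itemize}
\item[(T1)] For a set $F$ of edges, $\Pr(F\subset T)$ decreases when edges
 are added to the graph or vertices are merged. For disjoint $F,F'$ we have
 $\Pr(F\cup F'\subset T)\le\Pr(F\subset T)\Pr(F'\subset T)$
 \cite[Section 4]{blps}.
\item[(T2)] The free and wired spanning trees of $B_R$ have the same weak
 limit $\nu$. Under $\nu$ all components are infinite and have one end
 \cite{pemantle,blps}.
\item[(T3)] In $d=3$, the probability that a simple random walk from a
 neighbour of $0$ leaves $B_r$ without hitting an independent infinite
 loop-erased walk from $0$ is at most $Cr^{-c}$; see \cite{ls}.
\end{itemize}

\subsection{Infinite volume: results}

A sequence $(V_n,\varphi_n)$ is called \emph{regular} if the following hold
for some $K$ and some $R_n\to\infty$.
\begin{itemize}
\item $V_n$ is the intersection of $\Zd$ with a convex set, and
 $B_{R_n}\subset V_n\subset B_{KR_n}$.
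\item The rates $\varphi_n:V_n\to[0,K]$ converge pointwise to a function
 $\varphi$ with $\inf\varphi>0$.
\end{itemize}
Let $(\eta^n_t)$ be the Markov process with generator
$\sum_x\varphi_n(x)(a_{x,V_n}-I)$, started from $\mu_n=\mu_{V_n}$, and let
$P^n_t$ be its semigroup. Put
\[
 u_n=G_{V_n}\varphi_n .
\]
By Dhar's formula \cite{dhar}, $u_n(x)$ is the mean number of topplings at
$x$ per unit time.

For local $f_0,\dots,f_k$ and $s\in(0,\infty)^k$, let
\[
 F_n(s)=\E\big[f_0(\eta^n_0)f_1(\eta^n_{s_1})\cdots
 f_k(\eta^n_{s_1+\dots+s_k})\big].
\]
We say that the processes \emph{converge} if all these functions converge
pointwise. They \emph{converge on average} if $\int F_n(s)w(s)\,ds$
converges for every integrable $w$.

Let $\cQ$ be the group of finitely supported $q:\Zd\to\Z$ such that
\[
 \textstyle\sum_xq(x)=0\ \text{ if }d\le4,\qquad\text{and also }\
 \sum_xx\,q(x)=0\ \text{ if }d=2 .
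\]
For $q\in\cQ$ the function $\xi_q=G*q$ is square summable. Let $\cX$ be the
countable group of these functions taken modulo one. In Section
\ref{s:eigen} we define an orthonormal family $(\chi_\xi)_{\xi\in\cX}$ in
$L^2(\mu)$, with $\chi_0=1$. Formally,
$\chi_\xi(\eta)=\e(\langle\xi,\eta\rangle)$ up to a constant factor.

\begin{theorem}\label{t:main}
Let $d\ge2$, and let $(V_n,\varphi_n)$ be regular.
\begin{itemize}
\item[(i)] Suppose that $b(q)=\lim_n\langle q,u_n\rangle$ exists in
 $[-\infty,\infty]$ for every $q\in\cQ$, as it always does along a
 subsequence. Let $\cX_0=\{\xi_q\bmod1:|b(q)|<\infty\}$, and on $\cX_0$ put
 \[
  \lambda(\xi_q)=\sum_x\varphi(x)\big(\e(\xi_q(x))-1-2\pi i\xi_q(x)\big)
  +2\pi i\,b(q).
 \]
 Then the processes converge on average to a stationary Markov process with
 marginal $\mu$ and transition operators
 \begin{equation}\label{Pt}
  P_tf=\sum_{\xi\in\cX_0}e^{t\lambda(\xi)}(f,\chi_\xi)\chi_\xi,\qquad t>0 .
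 \end{equation}
\item[(ii)] The processes converge if and only if $\langle q,u_n\rangle$ has
 a finite limit for every $q\in\cQ$. The limit is then the process in (i),
 with $\cX_0=\cX$.
\end{itemize}
\end{theorem}

We now specialize to the original model. Let $D\subset\R^d$ be a bounded
convex open set containing $0$. Let $\psi$ solve $-\nabla^2\psi=1$ in $D$
with zero boundary values, and let $A$ be the Hessian of $\psi$ at $0$.

\begin{theorem}\label{t:uniform}
Let $V_n=(nD)\cap\Zd$ and $\varphi_n\equiv1$.
\begin{itemize}
\item[(i)] If $d=2$, the processes converge, and the limit is translation
 invariant. Two domains give the same limit if and only if they have the
 same $A$.
\item[(ii)] If $d=3,4$ and $D=-D$, the processes converge, and the limit is
 not translation invariant.
\item[(iii)] The processes do not converge if $d=3,4$ and
 $\nabla\psi(0)\ne0$, or if $d\ge5$.
\item[(iv)] For $d\ge3$ they converge on average if $D=-D$, or if the
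 coordinates of $\nabla\psi(0)$ are linearly independent over $\mathbb Q$.
 In the second case the limit is translation invariant.
\end{itemize}
Statements (i) and (ii) also hold, with the same limits, for the discrete
time chain observed after $\lfloor t|V_n|\rfloor$ additions.
\end{theorem}

\section{Existence of the eigenfunctions}\label{s:eigen}

In this section we define $\chi_\xi$ and show that it is a limit of finite
volume characters. Put
\[
 \kappa=2\ \ (d=2,3),\qquad\kappa=3\ \ (d=4),\qquad\kappa=d-2\ \ (d\ge5).
\]
An element of $\cQ$ is a combination of second differences of point masses
if $d=2$, and of first differences if $d=3,4$. Therefore
$\xi_q(x)=O(|x|^{-\kappa})$. Note that $2\kappa>d$.

The next lemma is a variant of the classifications in \cite{sv,hjl}.

\begin{lemma}\label{l:class}
Let $\xi\in\T^{\Zd}$ satisfy $\Delta\xi=0$ and
$\sum_x(1-\cos2\pi\xi(x))<\infty$. Then $\xi\in\cX$. If $\xi\ne0$, the sum
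is at least $1-\cos(\pi/2d)$.
\end{lemma}

\begin{proof}
Represent $\xi$ with values in $(-1/2,1/2]$, so that $\xi\in\ell^2$. Then
$q=\Delta\xi$ is integer valued and square summable, hence finitely
supported. By Plancherel's theorem, $|\hat q(k)|^2/|k|^4$ is integrable near
$0$. This forces $\hat q(0)=0$ if $d\le4$, and also $\nabla\hat q(0)=0$ if
$d=2$. So $q\in\cQ$. The function $\xi-\xi_q$ is harmonic and tends to zero,
so it vanishes. Finally, if $|\xi|<1/4d$ everywhere, then $q=0$ and $\xi=0$.
\end{proof}

\begin{lemma}\label{l:green}
Let $q\in\cQ$ and $\xi^n_q=G_{V_n}q$. Then $\xi^n_q\to\xi_q$ pointwise.
There is $C=C(q,K)$ such that for large $n$ and all $x\sim y$,
\[
 |\xi^n_q(x)|\le C(1+|x|)^{-\kappa},\qquad
 |\xi^n_q(x)-\xi^n_q(y)|\le C(1+|x|)^{-\kappa-1}.
\]
\end{lemma}

\begin{proof}
The difference $\xi_q-\xi^n_q$ is harmonic in $V_n$ and is
$O(R_n^{-\kappa})$ outside $V_n$, hence everywhere. As
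$V_n\subset B_{KR_n}$, the first two claims follow.

For the last claim we may assume that $x\in V_n$ and that $\rho=|x|$ is
large. Let $\delta$ be the distance from $x$ to $V_n^c$. If
$\delta\ge\rho/8$, we apply the difference estimate for harmonic functions.
Otherwise let $z\in x+B_\delta$. By convexity, $V_n$ lies in a half-space
whose boundary is within $C\delta$ of $z$. By the gambler's ruin estimate, a
walk from $z$ travels distance $\rho/8$ before leaving $V_n$ with
probability at most $C\delta/\rho$. Optional stopping gives
$|\xi^n_q(z)|\le C\delta\rho^{-\kappa-1}$. Now apply the difference estimate
in $x+B_\delta$.
\end{proof}

In general $\xi_q$ is not summable, so the definition of $\chi_\xi$ requires
cancellation. We obtain it from the following bound, proved in Sections
\ref{s:loops} and \ref{s:variance}.

\begin{proposition}\label{p:variance}
Let $V$ be finite and $\rho\ge2$. Suppose that $g:\Zd\to\R$ vanishes outside
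$B_\rho$, and that $|g(x)-g(y)|\le1/\rho$ for $x\sim y$. Then, with $c$ and
$C$ depending only on $d$,
\[
 \Var_{\mu_V}\langle g,\eta\rangle\le C\rho^{2\kappa-c}.
\]
\end{proposition}

For $f_n\in L^2(\mu_n)$ and $f\in L^2(\mu)$, we write $f_n\to f$ if for
every $\varepsilon>0$ there is a local $f'$ with $\|f-f'\|<\varepsilon$ and
$\limsup_n\|f_n-f'\|<\varepsilon$. Since $\mu_n$ converges weakly to $\mu$,
inner products of such sequences converge. If $f_n\to f$, $h_n\to h$ and
$|h_n|,|h|\le1$, then $f_nh_n\to fh$.

Let $m_n$ and $m$ be the mean height functions under $\mu_n$ and $\mu$. Put
\[
 \chi^n_q=\e(\langle\xi^n_q,\eta-m_n\rangle),\qquad
 \lambda_n(q)=\sum_x\varphi_n(x)\big(\e(\xi^n_q(x))-1\big).
\]
The function $\chi^n_q$ is a constant multiple of a character, and
$P^n_t\chi^n_q=e^{t\lambda_n(q)}\chi^n_q$.

\begin{proposition}\label{p:eigen}
For each $q\in\cQ$ there is a function $\chi_q$ of modulus one such that
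$\chi^n_q\to\chi_q$ for every regular sequence. We have
$\chi_{q+q'}=\chi_q\chi_{q'}$. If $\xi_q=0\bmod1$ then $\chi_q$ is constant,
and otherwise it has mean zero. Moreover,
\begin{equation}\label{lambda}
 \lambda_n(q)-2\pi i\langle q,u_n\rangle\to
 \sum_x\varphi(x)\big(\e(\xi_q(x))-1-2\pi i\xi_q(x)\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof (assuming Proposition \ref{p:variance})]
Let $\theta_j(x)$ equal $1$ for $|x|\le2^j$ and $0$ for $|x|\ge2^{j+1}$, and
be linear in $|x|$ in between. By Lemma \ref{l:green}, the function
$(\theta_{j+1}-\theta_j)\xi^n_q$ has Lipschitz constant at most
$C2^{-j(\kappa+1)}$. Proposition \ref{p:variance} gives
\[
 \big\|\langle(\theta_{j+1}-\theta_j)\xi^n_q,\eta-m_n\rangle\big\|
 \le C2^{-cj}.
\]
Letting $n\to\infty$, we get the same bound for $\xi_q$ under $\mu$. Hence
the local functions $\e(\langle\theta_j\xi_q,\eta-m\rangle)$ converge in
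$L^2(\mu)$, and we call the limit $\chi_q$. The $j$-th of these functions is
within $C2^{-cj}+o(1)$ of $\chi^n_q$ in $L^2(\mu_n)$. Thus
$\chi^n_q\to\chi_q$, and the product rule is clear.

If $\xi_q$ is integer valued, it is finitely supported, and $\chi_q$ is
constant. Otherwise $\xi^n_q\ne0\bmod1$ for large $n$, so $\chi^n_q$ has
mean zero, and so has $\chi_q$. Finally,
$\langle\varphi_n,\xi^n_q\rangle=\langle q,u_n\rangle$ by symmetry of
$G_{V_n}$. So \eqref{lambda} follows from Lemma \ref{l:green} by dominated
convergence.
\end{proof}

For each $\xi\in\cX$ we fix $q$ with $\xi=\xi_q\bmod1$, taking $q=0$ for
$\xi=0$. We write $\chi_\xi$, $\chi^n_\xi$ and $\lambda_n(\xi)$ for the
corresponding objects. The $\chi_\xi$ are orthonormal by Proposition
\ref{p:eigen}. Two choices of $q$ differ by $\Delta w$, with $w$ integer
valued and finitely supported, and so give the same $\lambda_n$ for large
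$n$. In particular, \eqref{Pt} does not depend on the choice.

\section{Convergence of the dynamics}\label{s:conv}

In this section we deduce Theorem \ref{t:main} from the next proposition. It
says that the part of an observable orthogonal to all $\chi_\xi$ is
forgotten at once.

\begin{proposition}\label{p:forget}
If $f_n\to f$ and $t>0$, then
\[
 \limsup_n\|P^n_tf_n\|^2\le\sum_{\xi\in\cX}|(f,\chi_\xi)|^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main} (assuming Proposition
\ref{p:forget})]
Let $f_n\to f$, and let $S\subset\cX$ be finite. Applying the proposition to
$f_n-\sum_{\xi\in S}(f,\chi_\xi)\chi^n_\xi$, we get
\begin{equation}\label{truncate}
 \limsup_n\Big\|P^n_tf_n-\sum_{\xi\in S}e^{t\lambda_n(\xi)}
 (f,\chi_\xi)\chi^n_\xi\Big\|^2\le\sum_{\xi\notin S}|(f,\chi_\xi)|^2 .
\end{equation}
The right side does not depend on $t$, and it is small when $S$ is large.

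Assume $|f_i|\le1$, and fix $\varepsilon>0$. We have
$F_n(s)=\mu_n(f_0P^n_{s_1}(f_1\cdots P^n_{s_k}f_k))$. Apply \eqref{truncate}
to $f_k$ with a set $S_k$. Then apply it to the finitely many functions
$f_{k-1}\chi^n_\xi$, $\xi\in S_k$, with a set $S_{k-1}$, and continue. All
operators involved are contractions. So there are finite sets $S_i$, not
depending on $s$, such that for every $s$,
\begin{equation}\label{expansion}
 \limsup_n\Big|F_n(s)-\sum_{\xi_1\in S_1,\dots,\xi_k\in S_k}
 c(\xi_1,\dots,\xi_k)\prod_{i=1}^ke^{s_i\lambda_n(\xi_i)}\Big|\le\varepsilon .
\end{equation}
Here
$c(\xi_1,\dots,\xi_k)=\mu(f_0\chi_{\xi_1})\prod_{i=1}^k
(f_i\chi_{\xi_{i+1}},\chi_{\xi_i})$, with $\xi_{k+1}=0$.

Now assume the hypothesis of (i), and put
$F(s)=\mu(f_0P_{s_1}(f_1\cdots P_{s_k}f_k))$. The operators \eqref{Pt}
satisfy the same truncation bounds. Hence $F(s)$ is within $\varepsilon$ of
the sum in \eqref{expansion}, restricted to $\xi_i\in\cX_0$ and with
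$\lambda$ in place of $\lambda_n$.

By \eqref{lambda}, $\lambda_n(\xi)\to\lambda(\xi)$ for $\xi\in\cX_0$. For
$\xi\notin\cX_0$ the real part of $\lambda_n(\xi)$ converges and the
imaginary part tends to $\pm\infty$. By the Riemann--Lebesgue lemma, the
terms with some $\xi_i\notin\cX_0$ vanish on average. Fatou's lemma and
\eqref{expansion} now give $\int F_nw\to\int Fw$ for integrable $w$. If
$\cX_0=\cX$, we get $F_n\to F$ pointwise.

By \eqref{Pt}, $P_sP_t=P_{s+t}$, $P_t1=1$ and $\mu(P_tf)=\mu(f)$. For local
$f,g\ge0$ the function $t\mapsto(P_tf,g)$ is continuous on $(0,\infty)$ and
is a weak limit of nonnegative functions. So $P_t$ preserves positivity.
Thus the functions $F$ are the finite dimensional distributions of a
stationary Markov process. This proves (i) and the sufficiency in (ii).

Conversely, suppose that the processes converge. Approximating $\chi^n_q$ by
local functions, we see that $(P^n_t\chi^n_q,\chi^n_q)=e^{t\lambda_n(q)}$
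converges. By \eqref{lambda}, $\e(t\langle q,u_n\rangle)$ converges for every
$t>0$. If $\langle q,u_n\rangle$ were unbounded, the limit would have zero
integral over every interval, although it has modulus one. So the sequence
is bounded, and it can have only one limit point.
\end{proof}

\section{Almost invariant functions}\label{s:invariant}

In this section we prove Proposition \ref{p:forget}. We first show that the
heights near the origin are insensitive to boundary conditions. The argument
is the burning in two phases of \cite{priezzhev,aj,jw,gj}, and we include it
because we need uniformity in the graph.

Let $B$ be a set of non-sink vertices of $\Gamma$. For recurrent $\eta$, let
$W_B(\eta)$ be the set that remains unburnt when the vertices of $B$ are not
allowed to burn. For $W\supset B$, let $\Gamma_{W,B}$ be the graph on $W$
and a sink that has the edges of $\Gamma$ inside $W$, and one edge to the
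sink for each edge from $B$ to $W^c$. By the burning test, $\eta$ is
recurrent with $W_B(\eta)=W$ if and only if
\begin{itemize}
\item $\eta-\deg(\cdot,W)$ is recurrent on $\Gamma\setminus W$, and
\item the restriction of $\eta$ to $W$ is recurrent on $\Gamma_{W,B}$.
\end{itemize}
Indeed, the first condition says that $W^c$ burns while $W$ is unburnt.
Stability on $\Gamma_{W,B}$ says that no vertex of $W\setminus B$ can then
burn, and recurrence says that $W$ burns once $B$ is released.

Consequently, given $W_B=W$ and the heights outside $W$, the heights in $W$
have law $\mu_{\Gamma_{W,B}}$. Moreover,
\[
 \mu_\Gamma(W_B=W)=\frac{\tau(\Gamma\setminus W)\,\tau(\Gamma_{W,B})}
 {\tau(\Gamma)}=\Pr(\Past(B)=W),
\]
where $\Past(B)$ is the set of vertices whose path to the sink in $T$ meets
$B$.

Let $\mathfrak G_r$ be the class of finite connected graphs with a sink that
contain $B_r$ among their non-sink vertices, and in which each vertex of
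$B_{r-1}$ has exactly its $2d$ lattice edges.

\begin{lemma}\label{l:boundary}
For local $f$, we have
$\sup_{\Gamma\in\mathfrak G_r}|\mu_\Gamma(f)-\mu(f)|\to0$ as $r\to\infty$.
For finite $B$, we have $\lim_R\lim_n\mu_n(W_B\not\subset B_R)=0$.
\end{lemma}

\begin{proof}
We have $\Past(B)=W$ if and only if each component of $T$ inside $W$ is
joined to $W^c$ by exactly one edge of $T$, and that edge starts in $B$.
This is a cylinder event for the undirected tree. By (T1), (T2) and
inclusion--exclusion, its probability tends to $\nu(\Past(B)=W)$ as
$r\to\infty$, uniformly in $\Gamma\in\mathfrak G_r$. These limits sum to one
over finite $W$, because the components under $\nu$ have one end. This gives
the second claim.

If $f$ depends only on $B$, it also shows that
\[
 \mu_\Gamma(f)=\sum_W\Pr(\Past(B)=W)\,\mu_{\Gamma_{W,B}}(f)
\]
converges uniformly. Taking $\Gamma$ to be a wired box identifies the limit
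as $\mu(f)$.
\end{proof}

Expand $f_n\in L^2(\mu_n)$ in the basis \eqref{characters}, with
coefficients $\hat f_n(\xi)$. Its \emph{spectral measure} is
$\sigma_n=\sum_\xi|\hat f_n(\xi)|^2\delta_\xi$, a measure on the compact
space $\T^{\Zd}$.

\begin{lemma}\label{l:atoms}
Let $f_n\to f$, and let $\sigma$ be a weak limit point of the spectral
measures. Then $\sigma(\{\xi\})\le|(f,\chi_\xi)|^2$ for all $\xi\in\cX$.
\end{lemma}

\begin{proof}
We work along a subsequence on which $\sigma_n\to\sigma$. Multiplying $f_n$
by $\overline{\chi^n_q}$ translates $\sigma_n$ by $-\xi^n_q$, and hence
translates $\sigma$ by $-\xi_q$. By Proposition \ref{p:eigen}, it is
therefore enough to treat $\xi=0$. Subtracting the mean of $f_n$, we may
assume that $\mu(f)=0$, and we must show that $\sigma(\{0\})=0$.

Fix $r<R$ and $\delta>0$. Let $O$ be the open set of $\xi$ such that
$\xi(x)$ is at distance less than $\delta$ from $0$ for all $x\in B_R$. Let
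$\Pi_n$ be the projection on the characters with $\xi\in O$. Then
$\sigma(\{0\})\le\liminf_n\|\Pi_nf_n\|^2$. As $\Pi_n$ is a contraction, it
suffices to show that for local $f$ with $\mu(f)=0$ we can make
$\limsup_n\|\Pi_nf\|$ arbitrarily small.

Put $h=\Pi_nf$. For $z:B_R\to\{-2d,\dots,2d\}$, let
$a^z=\prod_xa_{x,V_n}^{z(x)}$. By the definition of $O$,
\[
 \|h\circ a^z-h\|\le4\pi d\,|B_R|\,\delta\,\|h\| .
\]
Let $\cG$ be the $\sigma$-field generated by $W=W_{B_r}$ and the heights
outside $W$, and let $H=\{W\subset B_R\}\in\cG$. Two configurations
$\eta,\eta'\in H$ in the same atom of $\cG$ agree outside $B_R$. Since each
class contains only one recurrent configuration, $\eta'=a^z\eta$ with
$z=\eta'-\eta$. Hence
\[
 \|1_H(h-\E[h|\cG])\|\le\sum_z\|h\circ a^z-h\|\le C_R\,\delta\,\|h\| .
\]
Now write
\[
 \|h\|^2=(f,h)=(1_{H^c}f,h)+(1_Hf,h-\E[h|\cG])+(1_H\E[f|\cG],h).
\]
For large $r$ we have $\E[f|\cG]=\mu_{\Gamma_{W,B_r}}(f)$, and
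$\Gamma_{W,B_r}\in\mathfrak G_r$. It follows that
\[
 \|h\|\le\|f\|_\infty\big(\mu_n(H^c)^{1/2}+C_R\delta\big)
 +\sup_{\Gamma\in\mathfrak G_r}|\mu_\Gamma(f)| .
\]
Let $n\to\infty$, $\delta\to0$, $R\to\infty$ and $r\to\infty$, in this
order. By Lemma \ref{l:boundary}, the right side tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:forget}]
Take a subsequence that realizes the upper limit and on which
$\sigma_n\to\sigma$. The measure $\sigma$ is carried by $\{\Delta\xi=0\}$.
For every $R$,
\[
 \|P^n_tf_n\|^2\le\int\exp\Big(-2t\sum_{x\in B_R}\varphi_n(x)
 \big(1-\cos2\pi\xi(x)\big)\Big)\,\sigma_n(d\xi).
\]
Let $n\to\infty$ and then $R\to\infty$. Since $\inf\varphi>0$, Lemma
\ref{l:class} shows that the integrand tends to zero off $\cX$. So the limit
is at most $\sigma(\cX)$. As $\cX$ is countable, Lemma \ref{l:atoms}
completes the proof.
\end{proof}

\section{Heights and loops of the spanning tree}\label{s:loops}

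We now begin the proof of Proposition \ref{p:variance}. In this section we
express the covariances of the heights through the tree $T$ on the wired
graph of $V$.

By a \emph{cycle} we mean an oriented simple cycle in $V$, where each edge
also counts as one cycle of length two. A cycle $L$ is a \emph{loop} of $T$
if all its vertices but one point in $T$ to their successors in $L$. The
exceptional vertex is the \emph{top} of the loop. Loops with top $x$
correspond to neighbours of $x$ that are descendants of $x$. Let $N_x\le2d$
be their number.

Let $p(L)$ be the probability that $L$ is a loop. Trees having $L$ as a loop
are in bijection with spanning trees of the graph with $L$ contracted,
because the edge leaving the contracted vertex determines the top. Thus
$p(L)=\Pr(F\subset T)$, where $F$ is any undirected path obtained by
omitting one step of $L$. The same argument applies to two vertex-disjoint
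cycles $L,L'$, for which (T1) gives
\begin{equation}\label{disjoint}
 \Pr(L\text{ and }L'\text{ are loops})\le p(L)p(L').
\end{equation}
For each neighbour $v'$ of $v$, the tree contains only one path from $v'$ to
$v$. Therefore
\begin{equation}\label{through}
 \sum_{L\ni v}p(L)\le2d .
\end{equation}

\begin{lemma}\label{l:second}
Let $U\subset V$, and let $w$ be a function on cycles with values in
$[0,2]$. Let $X$ be the sum of $w(L)$ over the loops with top in $U$. Then
\[
 \E X^2\le\Big(\sum_Lw(L)p(L)\Big)^2+C|U| .
\]
\end{lemma}

\begin{proof}
Disjoint pairs of loops give at most the first term, by \eqref{disjoint}.
Each loop is a segment of a path to the sink. So if two loops meet, the top
of one lies on the other. A site $y\in U$ is the top of at most $2d$ loops,
and by \eqref{through} it lies on at most $2d$ loops on average.
\end{proof}

Priezzhev \cite{priezzhev} related the law of a single height to $N_x$. We
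need a version for two sites. Its proof uses the equivalence between
thresholds and randomly chosen edges that appears in \cite{kkt}.

\begin{lemma}\label{l:cov}
If $g$ is supported in $U\subset V$ and $|g|\le2$, then
\[
 \Var_{\mu_V}\langle g,\eta\rangle\le\tfrac14\Var\langle g,N\rangle+C|U| .
\]
\end{lemma}

\begin{proof}
A vertex $v$ with \emph{threshold} $j\in\{0,\dots,2d-1\}$ burns when more
than $j$ of its edges lead to burnt vertices. A vertex with \emph{pointer}
$e$, where $e$ is one of its edges, burns when the other end of $e$ has
burnt. Call an assignment of such rules \emph{complete} if all vertices
burn, starting from the sink. Complete assignments of thresholds are the
recurrent configurations, via $j_v=2d-\eta(v)$. Complete assignments of
pointers are the spanning trees.

Fix the rules at all vertices but $v$. Let $k$ be the number of edges from
$v$ to vertices that burn without $v$. The assignment is complete if and
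only if these $k$ edges suffice to burn $v$, and everything else burns once
$v$ does. The second condition does not involve the rule at $v$. The first
holds for exactly $k$ thresholds and for exactly $k$ pointers. So when
counting complete assignments, we may replace thresholds by pointers one
vertex at a time.

Do this at all vertices except $x$. Then $k=2d-N_x$, and $j_x$ is uniform on
$\{0,\dots,k-1\}$. Hence $\E j_x=(2d-1-\E N_x)/2$.

Next do it at all vertices except $x\ne y$. The pointers must form a forest
with three roots: the sink, $x$ and $y$. Let $\alpha$ and $\beta$ count the
edges from $x$ to the trees of the sink and of $y$, respectively. Define
$\alpha',\beta'$ for $y$ in the same way.

Suppose that $\beta\beta'=0$. Then the complete pairs $(j_x,j_y)$ are those
with $j_x<\alpha+\beta$ and $j_y<\alpha'+\beta'$. The forest extends to the
same number of spanning trees, and in each of them $N_x=2d-\alpha-\beta$ and
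$N_y=2d-\alpha'-\beta'$. So the forest contributes equally to
$\Cov(j_x,j_y)$ and to $\frac14\Cov(N_x,N_y)$.

Suppose that $\beta\beta'>0$. A completion of either kind exists only if
$\alpha>0$ or $\alpha'>0$, say $\alpha>0$. Attach $x$ to the tree of the
sink and $y$ to the tree of $x$. The resulting spanning tree determines the
forest, and it has a loop with top $x$ passing through $y$. Each forest has
at most $(2d)^2$ completions. Thus
\[
 \big|\Cov(\eta(x),\eta(y))-\tfrac14\Cov(N_x,N_y)\big|
 \le C\big(\Pr(I_{xy})+\Pr(I_{yx})\big),
\]
where $I_{xy}$ is the event that a loop with top $x$ contains $y$. By
\eqref{through}, $\sum_x\Pr(I_{xy})\le2d$. Summing over $x,y\in U$ proves
the lemma.
\end{proof}

\section{Fluctuations of the mass}\label{s:variance}

\begin{proof}[Proof of Proposition \ref{p:variance}]
We may assume that $g\ge0$, so that $0\le g\le2$. Put $U=V\cap B_\rho$.
Since $d<2\kappa$, errors of size $C|U|$ are harmless. By Lemma \ref{l:cov},
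it is enough to bound the variance of $\langle g,N\rangle=X+Z$, where
\[
 X=\sum_{\text{loops }L}\min_Lg,\qquad
 Z=\sum_{\text{loops }L}\big(g(\operatorname{top}L)-\min_Lg\big).
\]
Only loops with top in $U$ contribute to either sum. Lemma \ref{l:second}
with $w(L)=\min_Lg$ gives $\Var X\le C|U|$. The term of $L$ in $Z$ is
nonnegative, and at most
\begin{equation}\label{osc}
 \osc_Lg\le\min\{2,\ |L\cap U|/\rho,\ C\diam(L)/\rho\}.
\end{equation}

\emph{The case $d=2$.}
By \eqref{osc} and \eqref{through},
$\sum_Lp(L)\osc_Lg\le C|U|/\rho\le C\rho$. Lemma \ref{l:second} gives
$\E Z^2\le C\rho^2$, which suffices.

\emph{A coupling for $d\ge3$.}
Index the terms of $Z$ by pairs of neighbours $(x,x')$, where $x$ is the top
and $x'$ its successor. Each term is a function of the tree path from $x'$
to the sink.

Given two pairs $(x,x')$ and $(y,y')$, run Wilson's algorithm with
independent walks $S^1$ from $x'$ and $S^2$ from $y'$. Let $\gamma$ be the
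path produced by $S^1$. Let $Y$ and $Y'$ be functions of the tree paths from
$x'$ and $y'$, with values in $[0,M]$. Let $Y''$ be the second function
evaluated instead on the loop-erasure of $S^2$ run until it leaves $V$. Then
$Y''$ has the law of $Y'$ and is independent of $Y$. Hence
\begin{equation}\label{coupling}
 \Cov(Y,Y')\le M^2\Pr(Y>0,\ Y'>Y'').
\end{equation}

\emph{The case $d=3$.}
Let $s=\lceil\rho^{1/10}\rceil$. Write $Z=Z'+Z''$, where $Z'$ comes from the
loops of diameter at most $s$.

By (T1), $p(L)$ is at most the $\nu$-probability of the corresponding path.
So the sum in \eqref{through} over cycles of diameter above $s$ is at most
six times the $\nu$-probability that the path between two neighbours has
diameter above $s$. In Wilson's algorithm rooted at infinity, this requires
one of two events. Either the second walk travels distance $\sqrt s$ without
hitting the first path, or the first walk travels distance $s/2$ and returns
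within $\sqrt s$ of its starting point. By (T3) the probability is at most
$Cs^{-c}$. Lemma \ref{l:second} and \eqref{osc} now give
\[
 \E(Z'')^2\le C\rho^4s^{-2c}+C\rho^3 .
\]

The term of $(y,y')$ in $Z'$ is at most $Cs/\rho$, and it depends only on
the path up to its first exit from $y+B_s$. Let $|x-y|\ge100s$ and
$r=\sqrt{s|x-y|}$. Then $Y'=Y''$, unless $S^1$ visits $y+B_r$, or $S^2$
returns to $y+B_{s+1}$ after leaving $y+B_r$. This has probability at most
$C\sqrt{s/|x-y|}$. By \eqref{coupling},
\[
 \Var Z'\le C(s/\rho)^2\rho^6\sqrt{s/\rho}\le C\rho^{15/4}.
\]
Since $2\kappa=4$, this case is complete.

\emph{The case $d\ge4$.}
For $t=1,2,4,\dots$, let $Z_t$ be the contribution of the loops with
diameter in $[t,2t)$. Let $Y,Y'$ be two terms of $Z_t$, so that we may take
$M=C\min(t/\rho,1)$. Put $J(x)=(1+|x|)^{2-d}$ and $\ell(x)=\log(2+|x|)$. We
use the elementary bounds
\[
 J^2*J\le CJ\ell,\qquad (J^2\ell)*J\le CJ\ell^2 .
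\]

First, for every site $w$,
\begin{equation}\label{first}
 \Pr(Y>0,\ w\in\gamma)\le Ct^{2-d}J(w-x).
\end{equation}
This is clear for $t\le8$. For larger $t$, the walk $S^1$ must reach
distance $t/2$ from $x$, must later visit $x$, and must visit $w$. If it
visits $w$ after this return to $x$, the bound follows from the strong
Markov property. Suppose it visits $w$ earlier. If $|w-x|\ge t/4$, the
probability is at most $CJ(w-x)^2\le Ct^{2-d}J(w-x)$. If $|w-x|<t/4$, the
return from distance $t/2$ costs $Ct^{2-d}$, and a separate passage between
$w$ and $\{x,x'\}$ costs $CJ(w-x)$.

Next suppose that $Y'>Y''$ and $y\notin\gamma$. Then the loop at $(y,y')$ is
an initial segment of the loop-erasure of $S^2$ stopped on $\gamma$, and the
continuation of $S^2$ must hit this segment. So $S^2$ visits some site $z$,
then $y$, then some $w\in\gamma$, and then $z$ again. Given $\gamma$, the
probability of this is at most
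\[
 C\sum_{w\in\gamma}\sum_zJ(z-y)^2J(w-y)J(w-z)
 \le C\sum_{w\in\gamma}(J^2\ell)(w-y).
\]
The last expression also covers the case $y\in\gamma$. With \eqref{first}
and \eqref{coupling} we obtain
\[
 \Cov(Y,Y')\le CM^2t^{2-d}(J\ell^2)(x-y).
\]
Hence $\Var Z_t\le C\min(t/\rho,1)^2t^{2-d}\rho^{d+2}\log^2\rho$. Summing
the standard deviations over dyadic $t$ gives
$\Var Z\le C\rho^d\log^4\rho$. As $d<2\kappa$, the proof is complete.
\end{proof}

\section{Uniform driving}\label{s:uniform}

\begin{proof}[Proof of Theorem \ref{t:uniform}]
The sequence is regular, and $2d\,u_n(x)$ is the mean exit time of $V_n$ for
a walk from $x$. By the invariance principle,
$n^{-2}u_n(\lfloor nz\rfloor)\to\psi(z)$ locally uniformly in $D$. The
function $u_n(x)+x\cdot x/2d$ is discrete harmonic in $V_n$, so its rescaled
differences converge to the corresponding derivatives. Thus, at any fixed
site,
\begin{itemize}
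\item $u_n=n^2(\psi(0)+o(1))$, where $\psi(0)>0$;
\item the first differences of $u_n$ are $n(\partial_i\psi(0)+o(1))$;
\item the second differences of $u_n$ converge to $A_{ij}$.
\end{itemize}
It follows that $|b(q)|=\infty$ if $\sum q(x)\ne0$, or if
$\sum q(x)\,x\cdot\nabla\psi(0)\ne0$. If $\sum q(x)=0$ and $\sum xq(x)=0$,
then
\begin{equation}\label{bq}
 b(q)=\tfrac12\sum_xq(x)\,x\cdot Ax .
\end{equation}
When $D=-D$, the function $u_n$ is even. Replacing $q$ by its even part, we
see that \eqref{bq} then holds whenever $\sum q(x)=0$. All the statements
about convergence now follow from Theorem \ref{t:main}.

By \eqref{Pt}, the limit determines, and is determined by, the set where $b$
is finite and the values of $b$ on it. This gives the dependence on $A$ in
(i). A translate of the limit process is the limit for the translated
volumes. So the process is translation invariant exactly when these data are
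invariant under translations of $q$. The expression \eqref{bq} is invariant
on the $q$ with zero sum and zero first moment. It is not invariant on all
first differences, since $A$ has trace $-1$. This proves the remaining
claims in continuous time.

Now consider the discrete time chain. Put $v=|V_n|$, and let $k\sim tv$ be a
number of steps. The eigenvalue of $\chi^n_q$ after $k$ steps is
$(1+\lambda_n(q)/v)^k$, which tends to $e^{t\lambda(\xi_q)}$ in cases (i)
and (ii). So we only need the analogue of Proposition \ref{p:forget}. For
any character and any $R\le R_n$,
\[
 \Big|\frac1v\sum_{x\in V_n}\e(\xi(x))\Big|^{2k}\le
 \exp\Big(-\frac{2k}v\min_{\theta\in\T}\sum_{x\in B_R}
 \big(1-\cos2\pi(\xi(x)-\theta)\big)\Big).
\]
The proof of that proposition therefore gives the upper bound
$\sigma(\bigcup_\theta(\theta+\cX))$.

Avalanches are $\mu$-a.s.\ finite, by \cite{jr} for $d\ge3$ and by \cite{br}
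for $d=2$. So an avalanche started at a distant site is unlikely to change a
given local function. Hence
\[
 \int|\e(\xi(x))-1|^2\,\sigma(d\xi)=\lim_n\|f_n\circ a_{x,V_n}-f_n\|^2\to0
 \qquad\text{as }|x|\to\infty .
\]
On $\theta+\cX$ we have $\xi(x)\to\theta$. By Fatou's lemma, the union of
these sets over $\theta\ne0$ is $\sigma$-null. The bound is thus
$\sigma(\cX)$, as before.
\end{proof}

The same limit arises if one removes the condition \eqref{summable} directly
in infinite volume. Let $d=3,4$, and take the process of \cite{jr} with
rates $1_{B_R}$. Since avalanches are finite, it is the limit of the
processes with these rates in the volumes $B_M$, as $M\to\infty$. The mean
toppling rate $u$ in $B_M$ is $O(R^2)$, uniformly in $M$. The function
$u(x)+x\cdot x/2d$ is harmonic in $B_R$ and has the symmetries of the cube.
By the difference estimates, $u(x)-u(0)\to-x\cdot x/2d$ as $R\to\infty$.
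Theorem \ref{t:main} and a diagonal argument show that these processes
converge, as $R\to\infty$, to the limit in Theorem \ref{t:uniform}(ii) for
the cube.

\section{Ergodic properties of the limit}\label{s:ergodic}

Let $(\eta_t)$ be any of the limits in Theorem \ref{t:main}. Let
$\Theta(\eta)=(\chi_\xi(\eta))_{\xi\in\cX_0}$, and put
\[
 \gamma_0=\inf_{\xi\in\cX_0\setminus\{0\}}\sum_x\varphi(x)
 \big(1-\cos2\pi\xi(x)\big).
\]
This constant is positive by Lemma \ref{l:class}. It is finite for the
limits in Theorem \ref{t:uniform}, since there $\cX_0$ contains $\xi_q$ for
all second differences $q$.

\begin{theorem}\label{t:ergodic}\
\begin{itemize}
\item[(i)] On functions of mean zero in $L^2(\mu)$, the operator $P_t$ has
 norm exactly $e^{-\gamma_0t}$. In particular, the process is exponentially
 mixing. If $\gamma_0<\infty$, then $\eta_0$ and $\eta_t$ are dependent for
 every $t$.
\item[(ii)] The process $\Theta(\eta_t)$ has stationary independent
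 increments, with respect to coordinatewise multiplication. Given its values
 at distinct times $t_0,\dots,t_k$, the configurations $\eta_{t_i}$ are
 independent, with laws $\mu(\,\cdot\mid\Theta=\Theta(\eta_{t_i}))$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is immediate from \eqref{Pt}. By Proposition \ref{p:eigen}, every
monomial in the coordinates of $\Theta$ is a constant multiple of some
$\chi_\xi$ with $\xi\in\cX_0$. Given the past up to time $s$, the
conditional mean of $\chi_\xi(\eta_{s+t})/\chi_\xi(\eta_s)$ is the constant
$e^{t\lambda(\xi)}$. This proves the claim about increments.

These monomials span the $\Theta$-measurable functions. So $P_t=\Pi P_t\Pi$,
where $\Pi$ is conditional expectation given $\Theta$. Therefore
$\mu(f_0P_{s_1}(f_1\cdots P_{s_k}f_k))$ is unchanged when each $f_i$ is
replaced by $\Pi f_i$. This is the stated conditional independence.
\end{proof}

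As $t\downarrow0$, the operators $P_t$ converge strongly to $\Pi$. The
process is thus continuous in probability if and only if $\Theta$ determines
the configuration $\mu$-a.s. This fails whenever $\cX_0\ne\cX$. For the
limits in Theorem \ref{t:uniform}(i) and (ii), it is equivalent to
completeness of the family $(\chi_\xi)_{\xi\in\cX}$ in $L^2(\mu)$, which we
leave open.

\end{document}
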